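# The Exact Limits of Linearity for Holographic Entanglement Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far the entanglement entropy of a superposition can lie from the average over its branches. For orthonormal branches with arbitrary prescribed spectra and amplitudes, we bound the entropy on both sides by one-shot entropies. We construct superpositions that attain both bounds, up to logarithmic terms and a polynomial rescaling of the smoothing parameter. At large central charge this fixes the entire range of the entropy, even for exponentially many branches. The endpoints are averages of cosmic brane areas, with the tension in each branch set by its weight. For $M$ black holes of entropy $S$ in AdS$_3$ they are $S\pm\sqrt{2S\ln M}$, up to an explicit exponential value of $M$, and phase-shifted thermofield doubles reach both. A spectrum guarantees averaging for all subexponential $M$ if and only if its Rényi entropy density is continuous at $n=1$. We also give cutoff-independent bounds for superpositions of primaries in 1+1 CFTs.

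## 1 Introduction

A superposition of geometries ought to carry the average of their entropies, provided there are not too many of them.

The expectation comes from the Ryu-Takayanagi (RT) formula [1], which equates an entropy with an area. Almheiri, Dong and Swingle [2] argued that a state $\Psi=\sum_{i=1}^M\alpha_i\psi_i$ built from semi-classical branches obeys

$$S(\Psi)=\sum_i p_iS(\psi_i)+o(c),\qquad p_i=|\alpha_i|^2, \tag{1.1}$$

where $c$ is the central charge. They checked this for thermofield doubles, and for one interval in a 1+1 CFT using identity block dominance and a continuation in the replica number. They also found that linearity fails at $M\sim e^{O(c)}$. This leaves open how large the failure can be at a given $M$, and which property of the branches controls it.

The strongest general estimates we know are those of Nanda and Wang [3]. Write $S_n$ for the Rényi entropy, $H(p)$ for the Shannon entropy, and $\nu_n=n/(1-n)$. For orthonormal branches they prove

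$$S(\Psi)\le\sum_ip_iS_n(\psi_i)+\nu_nH(p),\qquad \tfrac12\le n<1, \tag{1.2}$$

and the reversed inequality for $n>1$. They show on special examples that $\nu_n$ cannot be improved, and they ask for a single bound containing all of theirs.

Our goal is to find the actual range of $S(\Psi)$ for given spectra and amplitudes. The answer is stated in (2.4) and (2.5). It implies (1.2) for every $n$, can be stronger by an amount of order $c$, and comes with a matching construction. Its physical content is that a branch of weight $p$ can be displaced as far as a fluctuation that has probability $p$ within that branch, and no further.

We then evaluate the range at large $c$, obtain a necessary and sufficient condition for (1.1), and return to the two classes of states studied in [2]. Other related work is discussed in the last section.

## 2 The Range of the Entropy

### 2.1 Branches with Prescribed Spectra

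Let $\psi_1,\dots,\psi_M$ be orthonormal states of a bipartite system $AB$, and let $\Psi=\sum_i\alpha_i\psi_i$ be normalized, with all $p_i>0$. The spectrum $\lambda_i=(\lambda_{i1}\ge\lambda_{i2}\ge\cdots)$ lists the eigenvalues of the reduced density matrix $\rho_i$. Until section 5 we work with a regulator, so that all ranks are at most some $d$. We fix a number

$$N\ge\max\{8,\ \ln(Md)\}. \tag{2.1}$$

In holographic applications $N=O(c)$.

A *realization* of the data $(p_i,\lambda_i)$ is any orthonormal family with these spectra. Every realization fits into dimension $Md$ on each side, so $S(\Psi)$ has a minimum $S_{\min}$ and a maximum $S_{\max}$ over realizations.

All intermediate values occur. To see this, tensor $\psi_i$ with $\cos\phi\,|0\rangle+\sin\phi\,|i\rangle$ on an ancilla in $A$ and rotate $\phi$ from $0$ to $\pi/2$. Then do the same in $B$. This preserves the spectra and orthonormality, and it moves the entropy of any realization continuously to $\sum_ip_iS(\lambda_i)+H(p)$.

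### 2.2 Heads and Tails

For a spectrum $\lambda$ and a positive integer $r$, define the head and tail weights

$$\eta(r)=\sum_{k\le r}\lambda_k,\qquad \tau(r)=\sum_{k\ge r}\lambda_k. \tag{2.2}$$

For $0<w\le\frac12$ set

$$S^-(\lambda;w)=\ln\min\{r:\eta(r)\ge w\},\qquad S^+(\lambda;w)=\max_{r:\ \tau(r)\ge w}\ \ln\frac{r\,\tau(r)}{w}. \tag{2.3}$$

For $w>\frac12$ set $S^\pm(\lambda;w)=S(\lambda)$. Both quantities are nonnegative. They are relatives of the smooth entropies of one-shot information theory [4], but here the parameter $w$ will often be exponentially small.

### 2.3 The Extremal Entropies

Our main result is that, for all spectra and amplitudes,

$$\sum_ip_iS^-(\lambda_i;N^{-2}p_i)-2\ \le\ S_{\min}\ \le\ \sum_ip_iS^-(\lambda_i;N^{9}p_i)+9\ln N+7, \tag{2.4}$$

$$\sum_ip_iS^+(\lambda_i;N^{9}p_i)-32\ \le\ S_{\max}\ \le\ \sum_ip_iS^+(\lambda_i;N^{-2}p_i)+3\ln N+7. \tag{2.5}$$

Thus the extremal entropies are themselves averages over branches, with each branch smoothed by its own weight. The lower bound on $S_{\min}$ and the upper bound on $S_{\max}$ are derived in the next section. The other two inequalities come from a construction given in appendix A.

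## 3 How to Bound the Entropy of a Superposition

### 3.1 Entropy and the Schmidt Index

Regard a vector $\varphi$ of $AB$ as a matrix, and define $\eta_\varphi$ and $\tau_\varphi$ from its squared singular values. We need three standard facts.

1. $\sqrt{\eta_\varphi(r)}$ is the maximum of $\|\Pi\varphi\|$ over projectors $\Pi$ on $A$ of rank at most $r$. It is therefore a norm, bounded by $\|\varphi\|$.
2. $\sqrt{\tau_\varphi(r)}$ is the distance from $\varphi$ to the vectors of Schmidt rank less than $r$. It is therefore 1-Lipschitz in $\varphi$.
3. $\tau_\varphi(r)\le\|\varphi\|_1^2/r$, where $\|\cdot\|_1$ is the trace norm. This holds because the $r$-th singular value is at most $\|\varphi\|_1/r$.

Draw the index $k$ at random from the spectrum of $\Psi$, so that $0\le\ln k\le N$. Then

$$\langle\ln k\rangle\le S(\Psi)\le\langle\ln k\rangle+\ln(1+N). \tag{3.1}$$

The first inequality holds because the $k$-th eigenvalue is at most $1/k$. The second is positivity of the relative entropy to the distribution proportional to $1/k$.

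It is therefore enough to control the distribution of $k$. Below, $P(\cdot)$ denotes the total weight of the branches satisfying a condition, and $S_i^\pm=S^\pm(\lambda_i;N^{-2}p_i)$. We also use that $\sqrt x\le\sqrt y+\delta$ implies $x\le y+2\delta$ for $x,y\in[0,1]$.

### 3.2 The Lower Bound

Fix $r$. A branch with $S_i^->\ln r$ has $\eta_i(r)<p_i/N^2$. Apply the triangle inequality to these branches, and orthonormality to the sum of the others:

$$\sqrt{\eta_\Psi(r)}\le\sum_i\sqrt{p_i}\,\frac{\sqrt{p_i}}N+\sqrt{P(S_i^-\le\ln r)}=\frac1N+\sqrt{P(S_i^-\le\ln r)}. \tag{3.2}$$

Hence $\Pr(\ln k>t)\ge P(S_i^->t)-2/N$ for all $t\ge0$. Integrating over $0\le t\le N$ and using (3.1) gives the left side of (2.4).

### 3.3 The Upper Bound

Let $r_i$ be the largest $r$ with $\tau_i(r)\ge p_i/N^2$, and let $\varphi_i$ consist of the first $r_i$ Schmidt terms of $\psi_i$. Then $\|\psi_i-\varphi_i\|\le\sqrt{p_i}/N$. Split the indices into the at most $2N$ blocks $2^j\le k<2^{j+1}$. Cauchy-Schwarz in each block gives

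$$\|\varphi_i\|_1\le\sum_{2^j\le r_i}\sqrt{2^j\tau_i(2^j)}\le2\sqrt{p_i}\,e^{S_i^+/2}. \tag{3.3}$$

For $t\ge0$ let $\Phi$ be the sum of $\alpha_i\varphi_i$ over the branches with $S_i^+\le t$. Then

$$\|\Phi\|_1\le2e^{t/2},\qquad\|\Psi-\Phi\|\le\frac1N+\sqrt{P(S_i^+>t)}.$$

For $r\ge N^2e^t$, fact 3 gives $\sqrt{\tau_\Phi(r)}\le2/N$. Fact 2 then yields

$$\Pr(\ln k\ge t+2\ln N)\le P(S_i^+>t)+\frac6N. \tag{3.4}$$

Integrating over $0\le t\le N$, we find $\langle\ln k\rangle\le\sum_ip_iS_i^++2\ln N+6$. With (3.1) this is the right side of (2.5).

Semi-classical states are usually only approximately orthogonal. Suppose their Gram matrix is within $\gamma\le\frac12$ of the identity in operator norm. The squared norms of $\Psi$ and of its partial sums then change by factors between $1-\gamma$ and $1+\gamma$. Both arguments go through for the normalized state, with an additional error $O(1+\gamma N)$.

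### 3.4 Rényi Entropies

Let $Z_n=\sum_k\lambda_k^n$. For $\frac12\le n<1$ we have $r\lambda_r^n\le Z_n$ and $\tau(r)\le\lambda_r^{1-n}Z_n$. Together these give $r\,\tau(r)^{\nu_n}\le e^{S_n}$. Since $\nu_n\ge1$, we also have $\tau/w\le(\tau/w)^{\nu_n}$ whenever $\tau\ge w$. For $n>1$, Hölder's inequality gives $\eta(r)\le r^{1-1/n}Z_n^{1/n}$. So for $w\le\frac12$,

$$S^+(\lambda;w)\le S_n+\nu_n\ln\frac1w\quad(\tfrac12\le n<1),\qquad S^-(\lambda;w)\ge S_n+\nu_n\ln\frac1w\quad(n>1). \tag{3.5}$$

We may insert (3.5) into our bounds with a different $n$ for every branch.

A common $n$ returns (1.2) and its reverse, with an error $O(\ln N)$. This error can be removed. Apply the result to $\Psi^{\otimes m}$, expanded in products of branches, with $N$ replaced by $mN$. All the entropies are additive while the error is $O(\ln m)$. Dividing by $m$ and sending $m\to\infty$ gives the inequalities of [3] exactly.

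## 4 Superpositions at Large Central Charge

### 4.1 The Extremal Entropies from Cosmic Branes

Take $c\to\infty$ with $N=O(c)$. Suppose the branches fall into finitely many classes $a$, whose total weights tend to $P_a$. Suppose also that, uniformly within each class,

$$\frac1c\ln\frac1{p_i}\to\mu_a<\infty,\qquad\frac1c\ln\operatorname{tr}\rho_i^n\to f_a(n), \tag{4.1}$$

with $f_a$ differentiable on an open interval containing $[\frac12,\infty)$. Since $f_a$ is convex, its derivative is continuous. These assumptions concern one branch at a time. They do not restrict the region, the spacetime dimension, or any cross term.

Dropping the class label, define

$$s_n=\frac{f(n)}{1-n},\qquad\tilde s(n)=f-nf',\qquad I(n)=(n-1)f'-f,$$

$$s^+(\mu)=\inf_{1/2\le n<1}(s_n+\nu_n\mu),\qquad s^-(\mu)=\max\Big\{0,\ \sup_{n>1}(s_n+\nu_n\mu)\Big\}. \tag{4.2}$$

We claim that $S^\pm(\lambda;w)/c\to s^\pm(\mu)$ whenever $w=e^{-\mu c+o(c)}$. If $w>\frac12$, then $\mu=0$ and the claim holds because $S(\lambda)/c\to-f'(1)=s^\pm(0)$. So let $w\le\frac12$. One direction is (3.5), whose right side becomes $c$ times

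$$s_n+\nu_n\mu=\tilde s(n)+\nu_n\big(\mu-I(n)\big). \tag{4.3}$$

For the other direction, consider the tilted distribution $\lambda_k^n/Z_n$. Differentiability of $f$ and Chernoff's bound show that it concentrates on a shell of consecutive indices where $-\ln\lambda_k=cx_n+o(c)$. Here $x_n=-f'(n)=\tilde s(n)+I(n)$. In the original distribution the shell has weight $W=e^{-cI(n)+o(c)}$, and $W\to1$ if $n=1$. If $I(n)<\mu$ or $n=1$, it follows that $W\ge\frac32w$ at large $c$.

Let $r$ be the first index at which the accumulated weight of the shell reaches $W/3$. Then $\tau(r)\ge2W/3\ge w$ and $r\ge We^{cx_n-o(c)}$. Also, the eigenvalues in and above the shell accumulate weight $w$ within $\lceil we^{cx_n+o(c)}\rceil$ terms. Therefore

$$\frac{S^+}{c}\ge\tilde s(n)+\big(\mu-I(n)\big)-o(1),\qquad\frac{S^-}{c}\le\max\big\{0,\ \tilde s(n)-\big(\mu-I(n)\big)\big\}+o(1). \tag{4.4}$$

It remains to choose $n$ so that (4.3) and (4.4) meet. Note that $I(1)=0$.

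- If $\mu=0$, take $n=1$ in (4.4) and $n\to1$ in (4.3).
- If $\mu>0$ and $I(n)=\mu$ has a solution in $[\frac12,1)$, let $n^+$ be the one nearest to 1. Approach it from the side of 1. Both estimates of $S^+/c$ tend to $\tilde s(n^+)$. The same argument applies to $S^-/c$ with the nearest solution $n^->1$.
- If $\mu>0$ and there is no solution in $[\frac12,1)$, take $n=\frac12$, where $\nu_n=1$. If there is none above 1, send $n\to\infty$, where $\nu_n\to-1$ and $0\le I(n)<\mu$.

This proves the claim. The powers of $N$ in (2.4) and (2.5) do not affect $\mu_a$, so the two sides of each agree at order $c$:

$$\boxed{\ \lim_{c\to\infty}\frac{S_{\max}}c=\sum_aP_a\,s_a^+(\mu_a),\qquad\lim_{c\to\infty}\frac{S_{\min}}c=\sum_aP_a\,s_a^-(\mu_a).\ } \tag{4.5}$$

When the solutions $n^\pm_a$ exist, the argument needs differentiability only on a neighborhood of $[n_a^+,n_a^-]$.

In a holographic state, $c\tilde s(n)$ is the area over $4G$ of a cosmic brane with tension $(n-1)/4nG$ [5]. Whenever that prescription applies and $n_a^\pm$ exist, (4.5) reads

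$$S_{\max/\min}=\sum_aP_a\frac{\mathrm{Area}_a(n_a^\pm)}{4G}+o(c),\qquad I_a(n_a^\pm)=\mu_a. \tag{4.6}$$

At $\mu_a=0$ the branes are tensionless and we recover (1.1). With several competing extremal surfaces the brane prescription must be modified for $n<1$ [6]. This does not affect (4.5), which refers only to $f_a$.

For a vacuum interval in a 1+1 CFT, and for a BTZ black hole in the range where it dominates, $f(n)=\frac s2(\frac1n-n)$ with $S=sc$. Then $\tilde s=s/n$ and $I=\frac s2(1-\frac1n)^2$. For $M$ equally weighted branches with this $f$, we find at order $c$

$$[S_{\min},S_{\max}]=\begin{cases}\big[S-\sqrt{2S\ln M},\ S+\sqrt{2S\ln M}\big],&\ln M\le S/2,\\[3pt]\big[0,\ \tfrac32S+\ln M\big],&\ln M\ge S/2.\end{cases} \tag{4.7}$$

### 4.2 Linearity vs Rényi Continuity

We now drop (4.1). Consider any sequence of spectra $\lambda$, labelled by $c$, with $\ln d=O(c)$. The following statements are equivalent.

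**(a)** Every superposition of $M=e^{o(c)}$ orthonormal states with spectrum $\lambda$ has entropy $S(\lambda)+o(c)$.

**(b)** $\displaystyle\lim_{n\to1}\ \limsup_{c\to\infty}\ |S_n(\lambda)-S(\lambda)|/c=0.$

That (b) implies (a) follows from section 3.4, or directly from [3], by taking $c\to\infty$ and then $n\to1$. The same argument gives (1.1) for branches with different spectra, if (b) holds uniformly and $H(p)=o(c)$.

For the converse, let $N=\max\{8,\ln d\}$. Given $n\ne1$, choose $r$ to maximize $r\lambda_r^n$, and put $y=r\lambda_r\le1$. Since $\sum_{k\le d}1/k\le2N$, we have $Z_n\le2Nr\lambda_r^n$, which is

$$(1-n)(\ln r-S_n)\ge n\ln\frac1y-\ln2N. \tag{4.8}$$

Suppose (b) fails. Then there are $\delta>0$, a subsequence of $c$, and orders $n_c\to1$ such that $|S_{n_c}-S|\ge\delta c$ and $|1-n_c|\,c/\ln c\to\infty$.

The left side of (4.8) is at most $|1-n_c|N$, so $\ln(1/y)=o(c)$. The right side is at least $-\ln2N$. As $S_n$ is nonincreasing in $n$, this gives $|\ln r-S|\ge\delta c-o(c)$. Appendix A.1 now supplies $M=\lceil2N^4/y\rceil=e^{o(c)}$ orthonormal states with spectrum $\lambda$ whose equal superposition has entropy within 4 of $\ln r$. So (a) fails.

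Condition (b) allows the limits $n\to1$ and $c\to\infty$ to be exchanged, as is done in the replica derivation of RT for a single geometry. Linearity thus follows from that assumption, and from no weaker condition on the spectrum.

## 5 Superpositions in 1+1 CFTs

### 5.1 Phase-Shifted Eternal Black Holes

The extremes in (4.7) are reached by simple CFT states. In a modular invariant CFT with a sparse light spectrum, the partition function obeys $\ln Z(\beta)=\pi^2c/3\beta+O(1)$ on compact subsets of $0<\beta<2\pi$ [7]. We take this as our input. Fix such a $\beta$, and put $S=2\pi^2c/3\beta$ and $\theta=\beta/2\pi$. Fix $\kappa<(1-\theta)^2$ and take any $M$ with

$$\ln2\le h\equiv\ln M\le\kappa S/2. \tag{5.1}$$

List the Boltzmann weights $\lambda_k$ in order of increasing energy. Assign level $k$ to the window $m(k)=\lfloor M\sum_{l<k}\lambda_l\rfloor$. Each of the $M$ windows has weight $W_m$ within $\lambda_1$ of $1/M$. Consider the phase-shifted thermofield doubles (compare [8])

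$$\psi_j=\sum_k\sqrt{\lambda_k}\,e^{2\pi i\,jm(k)/M}\,|E_k\rangle_L|E_k\rangle_R,\qquad j=0,\dots,M-1. \tag{5.2}$$

Each has exactly the one-sided density matrices of the eternal black hole. Their Gram matrix has eigenvalues $MW_m$. Since $\lambda_1=e^{-S(1-\theta^2)/2+O(1)}$ and $\kappa<1-\theta^2$, this matrix is exponentially close to the identity in operator norm.

The equal-weight superposition $\Psi_m\propto\sum_je^{-2\pi ijm/M}\psi_j$ is the projection of the thermofield double onto window $m$. With $x=-\ln\lambda_k$, the entropy of one CFT is

$$S(\Psi_m)=\langle x\rangle_m-h+O(1),$$

where the average is conditioned on the window. On compact subsets of $0<n<1/\theta$ we have

$$\ln Z_n=(1-n)X_n-J_n+O(1),\qquad X_n=\frac S2\Big(1+\frac1{n^2}\Big),\quad J_n=\frac S2\Big(1-\frac1n\Big)^2. \tag{5.3}$$

Here $X_n-J_n=S\pm\sqrt{2SJ_n}$, with the upper sign for $n<1$. By (5.1), all $n$ with $J_n\le h$ lie in one such compact set.

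Jensen's inequality gives $(1-n)\langle x\rangle_m\le\ln Z_n+h+O(1)$. Apply it at the two solutions of $J_n=h$, where $1/|1-n|=O(\sqrt S)$. For every window we find

$$|S(\Psi_m)-S|\le\sqrt{2Sh}+O(\sqrt S).$$

To show that the outer windows attain this, we may assume that $h$ exceeds a large constant. Evaluating (5.3) at $n\pm S^{-1/2}$ shows that $e^{\pm(x-X_n)/\sqrt S}$ has mean $O(1)$ in the tilted distribution. So for some constant $C$, the event $|x-X_n|\le C\sqrt S$ has tilted probability at least $\frac12$. Its probability in the original distribution is then at least $e^{-J_n-O(1+\sqrt{J_n})}$.

Choose $J_n=h-C'\sqrt h$, with $C'$ large enough that this probability exceeds $2/M$. For the solution $n>1$, the first window must lie entirely below $X_n+C\sqrt S$. For the solution $n<1$, the last window must lie entirely above $X_n-C\sqrt S$. In both cases $X_n=S\pm\sqrt{2Sh}+h+O(\sqrt S)$. We conclude that, uniformly in the range (5.1),

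$$S(\Psi_0)=S-\sqrt{2S\ln M}+O(\sqrt S),\qquad S(\Psi_{M-1})=S+\sqrt{2S\ln M}+O(\sqrt S). \tag{5.4}$$

For $1\ll\ln M\ll c$ the deviation is parametrically larger than the entropy of mixing $\ln M$, and it has either sign. There is no conflict with the thermofield double calculation of [2]. The branches there can be told apart from one side, and those in (5.2) cannot.

### 5.2 One-Sided Primary States

Now let the $\psi_i$ be orthonormal Virasoro primaries on the circle, and let $A$ be an interval. Here we can remove the regulator. We assume the standard structure of a unitary CFT: the algebra $\mathcal A$ of the interval is a hyperfinite factor, and the modular flow of the vacuum $\omega_0$ is geometric. The vacuum-subtracted entropy is [9]

$$\Delta S(\omega)=\langle K\rangle_\omega-D(\omega\|\omega_0),$$

where $D$ is the relative entropy on $\mathcal A$. The modular Hamiltonian $K$ is an integral of the stress tensor, normalized to vanish in the vacuum. We assume each $\Delta S(\psi_i)$ is finite.

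The modular flow preserves the stress tensor subalgebra $\mathcal V\subset\mathcal A$. By Takesaki's theorem there is then a conditional expectation $\mathcal E:\mathcal A\to\mathcal V$ preserving $\omega_0$, a construction considered in [10]. It obeys $eOe=\mathcal E(O)e$, where $e$ projects onto the vacuum Virasoro module. Hence $\mathcal E$ preserves every conformal transform of the vacuum. On the interval, these transforms include the thermal states of the line, which describe BTZ exteriors.

We use two standard identities [11], writing $D_{\mathcal V}$ for the relative entropy on $\mathcal V$. For faithful $\sigma$ with $\sigma\circ\mathcal E=\sigma$,

$$D(\omega\|\sigma)=D_{\mathcal V}(\omega\|\sigma)+\Gamma(\omega),\qquad\Gamma(\omega)\equiv D(\omega\|\omega\circ\mathcal E)\ge0. \tag{5.5}$$

For a mixture $\bar\omega=\sum_ip_i\omega_i$,

$$\sum_ip_iD_{\mathcal V}(\omega_i\|\sigma)=D_{\mathcal V}(\bar\omega\|\sigma)+\chi,\qquad\chi\equiv\sum_ip_iD_{\mathcal V}(\omega_i\|\bar\omega)\ge0. \tag{5.6}$$

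Orthogonal primaries generate orthogonal Virasoro modules. So on $\mathcal V$ the state $\Psi$ is exactly the mixture of its branches, and $\langle K\rangle$ averages exactly. Taking $\sigma=\omega_0$ in both identities gives

$$\Delta S(\Psi)-\sum_ip_i\Delta S(\psi_i)=\chi+\sum_ip_i\Gamma(\psi_i)-\Gamma(\Psi). \tag{5.7}$$

Sort the branches in any way into classes $a$ of weights $P_a$, and choose a conformal transform $\sigma_a$ of the vacuum for each class. Put

$$\bar\sigma=\sum_aP_a\sigma_a,\qquad\delta_n=\sum_ip_iD_n(\psi_i\|\sigma_{a(i)}),$$

where $D_n$ is the sandwiched Rényi divergence and $D_1=D$. Since $\bar\sigma\ge P_a\sigma_a$, we have $\sum_ip_iD_n(\psi_i\|\bar\sigma)\le\delta_n+H(P)$ for $n\ge1$.

By (5.5) and (5.6) with $\sigma=\bar\sigma$, the right side of (5.7) lies between $-D(\Psi\|\bar\sigma)$ and $\sum_ip_iD(\psi_i\|\bar\sigma)$. We bound $D(\Psi\|\bar\sigma)$ using appendix B. For every $n>1$ the result is

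$$-\delta_n-H(P)-\frac n{n-1}H(p)\ \le\ \Delta S(\Psi)-\sum_ip_i\Delta S(\psi_i)\ \le\ \delta_1+H(P). \tag{5.8}$$

This holds at finite $c$, for any $M$, with no cutoff and no assumption about conformal blocks.

For conformal weights of order $c$, classes of unit width have $H(P)=O(\ln c)$. The quantities $\delta_n$ then measure how well a single primary is approximated by its classical geometry. If $\delta_1=o(c)$, no superposition, however large, exceeds the average at order $c$. If $\delta_n=o(c)$ for one $n>1$, the deficit is at most $\frac n{n-1}\ln M+o(c)$. We have not derived these single-state properties from sparseness.

## 6 Comparisons and Open Directions

We have determined how far the entropy of a superposition can move when the spectra and weights of its branches are given. We close by relating this to earlier work and noting what it leaves open.

### 6.1 Earlier Bounds

Approximate averaging was also proposed by Papadodimas and Raju [12]. Harlow [13] showed that in a code with complementary recovery the entropy of mixing is part of the bulk entropy. Rath [14] controls the interference of two branches by the capacity of entanglement. Corrections of order $\sqrt c$ from area fluctuations are familiar near RT transitions [15]. In quantum information the problem goes back to Linden, Popescu and Smolin, Gour, and Gour and Roy [16].

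Two examples show the gain over (1.2). First take the spectrum used in (4.7). Give one branch weight $1-P$, and let $e^{\mu c}$ others share weight $P$ equally, with $\mu\le s/2$. The best choice of $n$ in (1.2) allows a deviation $c\sqrt{2s\mu P}$. By (4.5) the true extreme is $cP\sqrt{2s\mu}$, which is smaller by the factor $\sqrt P$.

The gain persists for identical spectra and equal weights. Let one eigenvalue be $e^{-\mu_0c}$, let the remaining weight be flat on $e^{sc}$ states, and take $M=e^{\mu c}$ with $0<\mu<\mu_0<s$. For $n>1$ we have $s_n=\min\{s,\,n\mu_0/(n-1)\}$, so the best Rényi lower bound is $s(1-\mu/\mu_0)c$. Equation (2.4) gives the larger, exact value $S_{\min}=(s-\mu)c+o(c)$.

### 6.2 What the Spectra Do Not Determine

The states constructed in appendix A have the prescribed spectra, but we do not claim that they have smooth bulk duals. A particular family of geometries may fill only part of the range, as (5.8) illustrates. It would be interesting to know which Euclidean preparations reach its ends.

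The two sides of (2.4) or (2.5) can also differ at leading order when a polynomial change in $w$ matters. This happens for a few branches that are each spread over macroscopically different areas. Our bounds remain valid there, but they need not be tight.

## Appendix A: Superpositions with Extremal Entropy

### A.1 Aligning a Group of Branches

Let $N\ge\max\{8,\ln d\}$. Consider a group of branches with spectra $\lambda_i$ and a unit vector of amplitudes $v$, and put $u_i=|v_i|^2$. Suppose that for some integer $r$,

$$r\lambda_{ir}\ge2N^4u_i\quad\text{for every }i\text{ in the group}. \tag{A.1}$$

We will construct a realization whose superposition has entropy within 4 of $\ln r$.

Let $e_l$ be the uniform distribution on $\{1,\dots,l\}$, and put $\delta=1/N$. Every spectrum is a mixture $\lambda=\sum_ll(\lambda_l-\lambda_{l+1})e_l$. Round each $l$ down to the grid $\lceil(1+\delta)^j\rceil$, $j\ge0$, as in Birgé's treatment of monotone distributions [17]. The grid has at most $2N^2$ points in $[1,d]$, and the rounded value $l'$ obeys $e_l\ge(1-\delta)e_{l'}$. Hence

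$$\lambda_{ik}\ge(1-\delta)\sum_{l\in\text{grid}}m_{il}\,e_l(k),\qquad m_{il}\ge0,\qquad\sum_lm_{il}=1. \tag{A.2}$$

On the space of branch labels, define $Q_l=\operatorname{diag}_i(m_{il})$ and $\pi_l=\langle v|Q_l|v\rangle$. The $\pi_l$ sum to one. Keep only those $l$ with $\pi_l\ge1/(2N^3)$. The kept $\pi_l$ sum to at least $1-\delta$. For each kept $l$ set

$$R_l=\frac{Q_l|v\rangle\langle v|Q_l}{\pi_l}.$$

Cauchy-Schwarz gives $0\le R_l\le Q_l$. Moreover $\langle v|R_l|v\rangle=\pi_l$ and $\langle i|R_l|i\rangle\le2N^3u_im_{il}$. For $k=1,\dots,d$ define the positive operators

$$F_k=(1-\delta)^2\sum_{l\ \text{kept}}\Big[e_l(k)\,(Q_l-R_l)+e_r(k)\,R_l\Big]. \tag{A.3}$$

By (A.2), (A.1) and the ordering of the spectrum,

$$\langle i|F_k|i\rangle\le(1-\delta)\lambda_{ik}+2N^3u_i\,e_r(k)\le\lambda_{ik}.$$

So $E_k=F_k+\operatorname{diag}_i\big(\lambda_{ik}-\langle i|F_k|i\rangle\big)$ is positive and has diagonal entries $\lambda_{ik}$. The $R_l$ cancel in $\sum_kF_k$, which is therefore diagonal. It follows that $\sum_kE_k=1$. Now take

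$$\psi_i=\sum_k\big(E_k^{1/2}|i\rangle\otimes|k\rangle\big)_A\otimes|k\rangle_B. \tag{A.4}$$

These states are exactly orthonormal and have exactly the spectra $\lambda_i$. The Schmidt weights of $\sum_iv_i\psi_i$ are

$$\langle v|E_k|v\rangle\ge(1-\delta)^3e_r(k).$$

This distribution is a mixture of $e_r$ with another distribution on $d$ points, of weight at most $3/N$. Its entropy differs from $\ln r$ by at most $3+\ln2<4$, as claimed.

To treat a full superposition we divide the branches into groups $g$ of weights $P_g$. Different groups are placed in subspaces that are orthogonal on both $A$ and $B$. Then

$$S(\Psi)=\sum_gP_g\Big[\ln\frac1{P_g}+S(\Psi_g)\Big], \tag{A.5}$$

where $\Psi_g$ is the normalized superposition within group $g$. From now on $N$ obeys (2.1) and $w_i=N^9p_i$. Call a branch heavy if $w_i>\frac12$ and light otherwise. Each heavy branch forms its own group, with entropy $S(\lambda_i)=S^\pm(\lambda_i;w_i)$.

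### A.2 The Minimum

For a light branch, the head that defines $S^-(\lambda_i;w_i)$ has weight at least $w_i$. Since $\sum_{k\le d}1/k\le2N$, it contains an index $k$ with $k\lambda_{ik}\ge w_i/2N$. Round $k$ down to a power of two $r_i$. Then

$$\ln r_i\le S^-(\lambda_i;w_i),\qquad r_i\lambda_{ir_i}\ge\frac{w_i}{4N}\ge2N^7p_i.$$

Group the light branches by $r_i$, which gives at most $2N$ groups. If $P_g\ge N^{-2}$, then $u_i=p_i/P_g\le N^2p_i$ and (A.1) holds. We can thus arrange $S(\Psi_g)\le\ln r_i+4$.

The remaining groups of light branches have total weight at most $2/N$. In any realization their entropies are at most $N$, so they add at most 2 to $\sum_gP_gS(\Psi_g)$. Finally, there are at most $2N^9+2N$ groups in all, so their Shannon entropy is at most $9\ln N+1$. Inserting these estimates in (A.5) gives the right side of (2.4).

### A.3 The Maximum

For a light branch, let $r$ attain the maximum in $S^+(\lambda_i;w_i)$. Some $k\ge r$ has $k\lambda_{ik}\ge\tau_i(r)/2N$. Round $k$ down to a power of two $r_i$, and round $\tau_i(r)/w_i\ge1$ down to a power of two $b_i$. Then

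$$\ln(r_ib_i)\ge S^+(\lambda_i;w_i)-\ln4,\qquad r_i\lambda_{ir_i}\ge2N^7b_ip_i,\qquad p_i\le\frac1{N^9b_i}. \tag{A.6}$$

We set aside two kinds of light branches. Each such branch becomes its own group and contributes a nonnegative amount to (A.5).

First set aside those with $p_i<e^{-2N}$. Since $S^+(\lambda_i;w_i)\le N+\ln(1/p_i)$, their share of $\sum_ip_iS^+(\lambda_i;w_i)$ is at most $3Ne^{-N}\le1$.

The other light branches have $S^+\le3N$ and $b_i\le e^{2N}$. Sort them by $(r_i,b_i)$ into at most $8N^2$ classes, and set aside the classes of weight below $N^{-3}$. Their share of the same sum is at most 24.

Consider a remaining class $(r,b)$, of weight $P\ge N^{-3}$. By (A.6) each member has $p_i\le P/b$. Fill groups one at a time until each has weight at least $P/b$, and merge any remainder into the last completed group. Then

$$\frac1{N^3b}\le P_g\le\frac3b.$$

The left inequality gives $u_i\le N^3bp_i$, so (A.6) implies (A.1). We can therefore arrange, for every member $i$ of the group,

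$$\ln\frac1{P_g}+S(\Psi_g)\ge\ln\frac b3+\ln r-4\ge S^+(\lambda_i;w_i)-7.$$

The total loss in (A.5) is at most $1+24+7=32$. This is the left side of (2.5).

## Appendix B: Relative Entropy of a Superposition

We show that for orthonormal branches, a faithful state $\sigma$ and $n>1$,

$$D(\Psi\|\sigma)\le\sum_ip_iD_n(\psi_i\|\sigma)+\frac n{n-1}H(p). \tag{B.1}$$

For maximally mixed $\sigma$ this is the lower bound of [3], and we use the same method of complex interpolation.

First let $A$ be finite dimensional. Treat vectors as matrices, and put $\rho=\Psi\Psi^\dagger$ and $y=(n-1)/2n$. In terms of Schatten norms, the sandwiched divergence is defined by $\|\sigma^{-y}\psi_i\|_{2n}=e^{yD_n(\psi_i\|\sigma)}$. Set

$$a_i=D_n(\psi_i\|\sigma)+\frac1{2y}\ln\frac1{p_i},\qquad G(z)=\sum_i\alpha_ie^{-za_i}\operatorname{tr}\big(\Psi^\dagger\rho^z\sigma^{-z}\psi_i\big),$$

with powers of $\rho$ taken on its support. The function $G$ is entire, and it is bounded on the strip $0\le\operatorname{Re}z\le y$.

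On $\operatorname{Re}z=0$ the vector $\sum_i\alpha_ie^{-za_i}\psi_i$ has unit norm, so $|G|\le1$. On $\operatorname{Re}z=y$ we use Hölder's inequality. The exponent $q$ conjugate to $2n$ has $1/q=\frac12+y$, so $\|\rho^y\Psi\|_q=1$. Term $i$ is thus at most $\sqrt{p_i}\,e^{-ya_i}e^{yD_n(\psi_i\|\sigma)}=p_i$ in modulus, and again $|G|\le1$.

By the three-lines theorem $|G|\le1$ throughout the strip. Since $G(0)=1$,

$$0\ge G'(0)=D(\Psi\|\sigma)-\sum_ip_ia_i,$$

which is (B.1).

A hyperfinite factor is generated by an increasing sequence of matrix algebras, and (B.1) holds on each of them. Along such a sequence both $D$ [11] and $D_n$ [18, Theorem 3.1] increase to their values on the full algebra. So (B.1) holds on $\mathcal A$.
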